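\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ssection}[1]{%
    \bigskip \begin{center} {\sc #1} \bigskip \end{center}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\LL}{ll}
\newcommand{\ml}{\textrm{-mod}}

\title{Digits, radicals, and $G(q)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

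\begin{document}

\maketitle

\begin{abstract}
We extend Steinberg's tensor product and restriction theorems beyond simple modules,
for a simple algebraic group $G$ of any type in characteristic $p$.
We prove that, for $p$ odd, every $G(p^f)$-module with at most $cf$ distinct composition factors
is the restriction of a rational $G$-module, up to a field automorphism,
where $c>0$ depends only on the root system.
For large $p$, we prove a product formula for the radical layers of every projective
indecomposable $G(p^f)$-module whose weight has at least one generic $p$-adic digit.
We deduce that almost all these modules have Loewy length close to $f(\dim G - \operatorname{rank} G)$,
and that they are rigid, with layers given by Kazhdan--Lusztig polynomials, when every digit is generic.
We obtain a similar product formula for Weyl modules of arbitrarily large highest weight.
\end{abstract}

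\ssection{Introduction.}

The simple modules of an algebraic group $G$ in characteristic $p$ are governed by expansions in base $p$.
By the theorems of Steinberg, each is a tensor product with one factor for every digit of its highest weight,
and those with $f$ digits restrict to the simple modules of the finite group $G(p^f)$ \cite{St}.
One would like to read the way simple modules are glued together from the digits as well.

In rank one this can be done completely.
Andersen, J{\o}rgensen and Landrock found the Loewy series of the projective modules for $SL_2(p^f)$ \cite{AJL},
and Koshita found quiver and relations \cite{Ko}.
Miemietz and Turner built the blocks of $GL_2$ by iterating a twisted tensor product, once for each digit \cite{MT}.
They showed that the resulting algebras are tightly graded,
and are common quotients of the basic algebras of Schur algebras and of the finite groups.

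In higher rank, the obstacle is carrying.
Extensions at one digit act on the next digit by tensoring with a $G$-module,
and such a tensor product need not be semisimple.
In this paper we identify two kinds of places at which a string of digits can nevertheless be cut.
At such a place, the structure of a module factorises,
and the finite group cannot be told apart from a Frobenius kernel by its Loewy series.

The first kind of place is a short run of digits shared by all composition factors of the module.
For large $p$, one shared digit is enough.
We prove that the corresponding category of $G$-modules is a tensor product of two categories,
and that if the run lies at the top, the categories for $G$, for its Frobenius kernel $G_f$,
and for $G(p^f)$ are equivalent (Theorem \ref{constant}).
Consequently a $G(p^f)$-module with $n$ distinct composition factors is rational, up to a field automorphism,
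as soon as $f$ exceeds a constant multiple of $n$ (Theorem \ref{rational}).
The linear bound is best possible.

The second kind of place is a \emph{deep} digit, meaning one which lies far from the walls of its alcove.
Let $P(\lambda)$ be a projective indecomposable $G(p^f)$-module, where $\lambda$ has at least one deep digit.
Cut the cyclic string of digits of $\lambda$ in front of every deep digit, and call the pieces syllables.
We prove that the generating function of the radical layers of $P(\lambda)$ is a product over syllables,
in which each factor depends only on its syllable, and not on $f$ (Theorem \ref{product}).
The proportion of weights not covered is at most $(C/p)^f$, where $C$ depends only on the root system.
If $N$ is the number of positive roots, it follows that for each large prime $p$ almost all $P(\lambda)$
have Loewy length asymptotic to $c_pf$, where $c_p = 2N + O(1/p)$ (Theorem \ref{typical}).
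If every digit is deep, $P(\lambda)$ is rigid of Loewy length $2Nf+1$, and we know all its layers (Theorem \ref{generic}).

Several of the ideas we use are older.
The comparison of $G$ with $G(p^f)$ in cohomology goes back to Cline, Parshall, Scott and van der Kallen \cite{CPSK}.
Andersen computed generic extensions between simple $G(p^f)$-modules \cite{An}.
Bendel, Nakano and Pillen compared extensions of simple modules by rotating digits \cite{BNP1},
and introduced the filtration of an induced module which we use in Section 1 \cite{BNP2}.
Parshall, Scott and Stewart bounded the number of digits in which two extending simple modules can differ,
and cut digit strings at common runs of zeros \cite{PSS}; this is the closest precedent for Section 2.
The characters of the modules $P(\lambda)$ were related to Frobenius kernels by Chastkofsky and Jantzen \cite{Ch}, \cite{Ja1}.
Loewy series for the first Frobenius kernel are due to Andersen and Kaneda \cite{AK}.
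Loewy series were transferred from Frobenius kernels to generic induced modules in the lowest $p^2$-alcove in \cite{AK} and \cite{Lin},
and to generic principal series by Pillen \cite{Pi}.

Our results are less complete than those known in rank one.
We obtain neither a presentation nor a grading of the whole group algebra,
and we do not compute the factors belonging to syllables of more than one digit.

The first section fixes notation.
The second treats shared digits.
In the third, we compute radicals of twisted tensor products.
In the fourth, we prove the product formulas.
The fifth contains the applications.

\ssection{1. Three groups.}

Let $F$ be an algebraically closed field of characteristic $p>0$.
Let $G$ be a simple, simply connected algebraic group over $F$, split over $\mathbb{F}_p$.
Our general reference is Jantzen's book \cite{Ja}.
Thus $T$ is a split maximal torus, $B$ the negative Borel subgroup, $W$ the Weyl group, and $h$ the Coxeter number.
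We write $X \supset X^+ \supset X_r$ for the sets of weights, dominant weights, and $p^r$-restricted weights.
A dominant weight has an expansion $\lambda = \sum_i p^i\lambda_i$, with \emph{digits} $\lambda_i \in X_1$.

We consider three kinds of group: $G$ itself, its Frobenius kernels $G_r$ (or the groups $G_rT$),
and the finite groups $G(q)$, where $q=p^f$.
Modules are finite dimensional, with the exception of $\cO$ below.
We write $L(\lambda)$ for the simple module of highest weight $\lambda$, for any of these groups,
and $\nabla(\lambda)$, $\Delta(\lambda)$ for induced and Weyl modules.
We write $M^{[r]}$ for the $r$th Frobenius twist of $M$.
On $G(q)$-modules, $M \mapsto M^{[1]}$ is the twist by a field automorphism.
It rotates the $f$ digits of a simple module, and so multiplies its weight by $p$ modulo $(q-1)X$.

Fix a $W$-invariant inner product on $X \otimes \mathbb{R}$ for which the shortest nonzero weights have length $1$.
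Let $\kappa = \|\rho\|$, and let $\|M\|$ be the greatest length of a weight of $M$.
A $G$-module with $\|M\|<1$ is trivial.
We have $\|\lambda\| \leq (p^r-1)\kappa$ for $\lambda \in X_r$,
and $\|\nu\| \leq \|\lambda\|$ for dominant weights $\nu \leq \lambda$.
Since $\Ext^i_G(\Delta(\nu),L(\lambda))$ vanishes unless $\nu \leq \lambda$,
\begin{equation}\label{size}
\Ext^i_G(\Delta(\nu),M) \neq 0 \quad \Longrightarrow \quad \|\nu\| \leq \|M\|.
\end{equation}

Let $\cO = \ind_{G(q)}^G F$. Induction from $G(q)$ is exact, so for $G$-modules $M$, $M'$ we have
\begin{equation}\label{shapiro}
\Ext^i_{G(q)}(M,M') \cong \Ext^i_G(M, M' \otimes \cO).
\end{equation}
Restriction to $G(q)$ corresponds to the inclusion of the constants $F \subset \cO$.
By Lang's theorem, $\cO$ is the $G \times G$-module $F[G]$, pulled back along the graph of the $f$th Frobenius map.
It therefore has a filtration in which each of the modules
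\begin{equation}\label{sections}
\nabla(\nu) \otimes (\Delta(\nu)^*)^{[f]}, \qquad \nu \in X^+,
\end{equation}
occurs once (\cite{Ja}, II.4.20; \cite{BNP2}).
The sections with $\|\nu\| \leq c$ form a $G\times G$-submodule $\cO_c$.

\ssection{2. Shared digits.}

In this section we exclude the case in which $p=2$ and $G$ has type $C_n$, $n \geq 1$.
Then simple $G_1$-modules have no self-extensions (\cite{Ja}, II.12.9).

Let $s$ be the least integer with $p^s > 4\kappa$.
It is bounded in terms of the root system, and equals $1$ for $p>4\kappa$.
If $H$ is one of our groups and $\Sigma$ is a set of weights,
let $H\ml[\Sigma]$ be the category of $H$-modules all of whose composition factors are $L(\lambda)$ with $\lambda \in \Sigma$.

Our aim here is the following theorem.

\begin{thm}\label{constant}
Let $r \geq s$, and let $\Sigma \subset X_r$ be a set of weights which have the same digits in positions $r-s,\dots,r-1$.
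\begin{enumerate}
\item[(i)] Restriction is an equivalence $G\ml[\Sigma] \rightarrow G_r\ml[\Sigma]$.
\item[(ii)] If $r \geq 2s$, restriction is an equivalence $G\ml[\Sigma] \rightarrow G(p^r)\ml[\Sigma]$.
\item[(iii)] Let $P$ be a projective generator of $G\ml[\Sigma]$, and $R=\End_G(P)$.
For any $\Sigma' \subset X^+$, the functor $M \mapsto P \otimes_R M^{[r]}$ is an equivalence
from the category of $R$-modules in $G\ml[\Sigma']$ to $G\ml[\Sigma+p^r\Sigma']$.
\end{enumerate}
\end{thm}

Here $R$ acts on the right of $P$.
When $\Sigma'$ is finite, (iii) says that the basic algebra of $G\ml[\Sigma+p^r\Sigma']$
is the tensor product of those of $G\ml[\Sigma]$ and $G\ml[\Sigma']$.
The proof needs two lemmas. The first says that carries shrink.

\begin{lem}\label{shrink}
Let $\lambda,\mu \in X_1$, let $E$ be a $G$-module, and suppose that
$E' = \Hom_{G_1}(L(\lambda), E \otimes L(\mu))^{[-1]}$ is nonzero. Then
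$$\|\lambda-\mu\|^2 + p^2\|E'\|^2 \leq \|E\|^2.$$
\end{lem}

\proof
As a $G_1T$-module, $L(\mu)$ embeds in $\ind_{B_1T}^{G_1T}\mu$.
The module $L(\lambda)$ is generated over $B_1$ by its highest weight vector.
The tensor identity and Frobenius reciprocity give embeddings of $T$-modules
$$E'^{[1]} \subset \Hom_{B_1}(L(\lambda), E \otimes \mu) \subset \Hom_F(\lambda, E \otimes \mu).$$
So $\lambda-\mu+p\tau$ is a weight of $E$, for every weight $\tau$ of $E'$.
Average $\|\lambda-\mu+p\tau\|^2$ over the $W$-orbit of a longest $\tau$.
The cross term vanishes, because the orbit sums to zero.
\endproof

\begin{lem}\label{local}
Let $\lambda,\mu \in X_r$, let $E$ be a $G$-module, and put
$$H^j = \Ext^j_{G_r}(L(\lambda),E \otimes L(\mu))^{[-r]}, \qquad j=0,1.$$
\begin{enumerate}
\item[(a)] We have $p^r\|H^j\| \leq \|E\| + 4(p^r-1)\kappa$.
\item[(b)] Suppose $\|E\| \leq 4\kappa$, and $H^0$ or $H^1$ is nonzero.
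Then for some $i$, the digits of $\lambda$ and $\mu$ agree outside $[0,s-1] \cup [i,i+s]$.
If $E$ is trivial, they agree outside $[i,i+s]$.
\item[(c)] Suppose that $\lambda$ and $\mu$ have the same digits in positions $r-s,\dots,r-1$.
If $E$ is trivial, or if $\|E\| \leq 4\kappa$ and $r \geq 2s$, then $G$ acts trivially on $H^0$ and $H^1$.
\end{enumerate}
\end{lem}

\proof
By the Hochschild complex, $(H^j)^{[r]}$ is a subquotient of
$F[G_r]^{\otimes j} \otimes L(\lambda)^* \otimes E \otimes L(\mu)$.
Under conjugation, $F[G_r]$ has the same set of weights as the tensor square of the $r$th Steinberg module.
This proves (a).

Define functors on $G$-modules by
$$\Phi^j_i(E) = \Ext^j_{G_1}(L(\lambda_i), E \otimes L(\mu_i))^{[-1]}.$$
By Steinberg's theorem, $H^0 = \Phi^0_{r-1} \cdots \Phi^0_0(E)$.
The five term sequence for $G_1 \subset G_r$ and induction on $r$ show that $H^1$ has a filtration
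whose sections are subquotients of the modules
$$K_i = \Phi^0_{r-1} \cdots \Phi^0_{i+1}\,\Phi^1_i\,\Phi^0_{i-1} \cdots \Phi^0_0(E), \qquad 0 \leq i<r.$$
By (a) with $r=1$, all these functors preserve the bound $\|E\| \leq 4\kappa$.
By Lemma \ref{shrink}, after $s$ consecutive functors $\Phi^0$ the module is trivial.
It then stays trivial under $\Phi^0_k$, and becomes zero unless $\lambda_k=\mu_k$.
This proves (b), and the assertion of (c) about $H^0$.

Consider $K_i$ under the hypotheses of (c).
If $i<r-s$, at least $s$ functors $\Phi^0$ follow $\Phi^1_i$, so $K_i$ is trivial.
If $i \geq r-s$, then $\Phi^1_i$ is applied to a trivial module, and $\lambda_i=\mu_i$.
As there are no self-extensions, $K_i=0$.
\endproof

{\noindent \emph{Proof of Theorem \ref{constant}.}}

The functors in (i) and (ii) are exact, and give bijections on simple objects.
It suffices to show that, on pairs of simple objects $L(\lambda)$, $L(\mu)$ with $\lambda,\mu \in \Sigma$,
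restriction is bijective on $\Ext^1$ and injective on $\Ext^2$, these groups being taken in the full module categories.
Indeed, the five lemma and induction on length then show that restriction is bijective on $\Hom$ and $\Ext^1$ for all pairs of objects,
and a further induction on length shows that it is dense.

For (i), use the Lyndon--Hochschild--Serre spectral sequence for $G_r \subset G$.
By Lemma \ref{local}(c), the coefficients in its two lowest rows are trivial modules.
Trivial modules have no higher $G$-cohomology, and both claims follow.

For (ii), take $f=r$. By (\ref{shapiro}) it is enough to show that
$\Ext^k_G(L(\lambda), L(\mu) \otimes \cO/F)$ vanishes for $k=0,1$.
Cohomology commutes with direct limits, so by (\ref{sections}) it is enough to show that
$$\Ext^k_G(L(\lambda) \otimes \Delta(\nu)^{[r]}, \nabla(\nu) \otimes L(\mu)) = 0 \qquad (k=0,1;\ \nu \neq 0).$$
Suppose this group is nonzero. By the same spectral sequence, some $\Ext^i_G(\Delta(\nu),H^j)$ with $i+j \leq 1$ is nonzero,
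where $H^j$ is formed with $E=\nabla(\nu)$.
Thus $\|\nu\| \leq \|H^j\|$, by (\ref{size}).
Lemma \ref{local}(a) now gives $\|\nu\| \leq 4\kappa$.
Then $H^j$ is trivial by Lemma \ref{local}(c), so $\nu=0$.

For (iii), note that $G_r\ml[\Sigma]$ is the module category of a finite dimensional algebra.
By (i), $P$ exists, it is a projective generator of $G_r\ml[\Sigma]$, and $\End_{G_r}(P)=R$ carries the trivial action of $G$.
Any $Y \in G\ml[\Sigma+p^r\Sigma']$ restricts to an object of $G_r\ml[\Sigma]$.
So $Y \mapsto \Hom_{G_r}(P,Y)^{[-r]}$ is inverse to the stated functor:
the unit and counit are $G$-equivariant, and they are bijective by Morita theory.
Both functors respect the conditions on composition factors, by Steinberg's theorem. \qed

\ssection{3. Radicals of twisted tensor products.}

In this section and the next, we assume that $p \geq 2h-2$,
and that every dominant weight of length at most $4\kappa$ lies in the bottom alcove.
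Thus every $G$-module $E$ with $\|E\| \leq 4\kappa$ is semisimple.

For $\lambda \in X_r$, the projective cover of $L(\lambda)$ as a $G_rT$-module extends to a $G$-module
$$Q_r(\lambda) = Q_1(\lambda_0) \otimes Q_1(\lambda_1)^{[1]} \otimes \cdots \otimes Q_1(\lambda_{r-1})^{[r-1]}.$$
It is a direct summand of the tensor product of the $r$th Steinberg module with a $G$-module,
and $\|Q_r(\lambda)\| \leq 2(p^r-1)\kappa$ (\cite{Ja}, II.11.11 and II.11.16).

\begin{defn}
A weight $\lambda$ is \emph{$d$-deep} if $\lambda+\rho$ has distance greater than $d$ from every hyperplane
$\langle x,\alpha^\vee \rangle = mp$, where $\alpha$ is a root and $m \in \ZZ$.
A module is $d$-deep if the highest weights of its composition factors are.
We say \emph{deep} for $12\kappa$-deep.
\end{defn}

The depth of $\lambda$ depends only on its lowest digit.
By the linkage principle it is constant on blocks of $G_1$, so $Q_r(\lambda)$ is as deep as $\lambda$.

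Let $H$ be one of the groups $G$ and $G_tT$, where $t \geq 1$.

\begin{lem}\label{translate}
Let $E$ be a $G$-module with $\|E\| \leq d$.
\begin{enumerate}
\item[(a)] If $L(\lambda)$ is a $d$-deep simple $H$-module, then
$E \otimes L(\lambda) \cong \bigoplus_\eps L(\lambda+\eps)^{\oplus \dim E_\eps}$.
If $\lambda \in X_t$, then each $\lambda+\eps$ which occurs lies in $X_t$.
\item[(b)] If $M$ is a $2d$-deep $H$-module, then $\rad(E \otimes M) = E \otimes \rad M$.
\end{enumerate}
\end{lem}

\proof
In (a), Steinberg's theorem reduces us to $H=G$ and $\lambda \in X_1$.
All the weights $\lambda+\eps$ lie in the alcove of $\lambda$, so they are restricted.
By the translation principle (\cite{Ja}, II.7.17), there are integers $a_w$, indexed by the affine Weyl group,
such that $\ch L(\mu) = \sum_w a_w\chi(w \cdot \mu)$ for all $\mu$ in this alcove.
Brauer's formula and the $W$-invariance of $\ch E$ give
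$$\ch E \cdot \chi(w \cdot \lambda) = \sum_\eps \dim E_\eps \; \chi(w \cdot (\lambda+\eps)).$$
So the two sides of (a) have the same character.
Distinct weights in one alcove are not linked, and simple $G$-modules have no self-extensions.
Hence $E \otimes L(\lambda)$ is semisimple.

By (a), $E \otimes (M/\rad M)$ is semisimple, which gives one inclusion in (b).
Conversely, a simple quotient $L$ of $E \otimes M$ is $d$-deep, so $E^* \otimes L$ is semisimple.
The adjoint map $M \rightarrow E^* \otimes L$ therefore kills $\rad M$.
\endproof

Fix $r \geq 1$. Let $H^+$ be the inverse image of $H$ under the $r$th Frobenius map, so that $H^+$ is $G$ or $G_{r+t}T$. Put
$$Q = \bigoplus_{\nu \in X_r} Q_r(\nu), \qquad A = \End_{G_r}(Q)^{[-r]},$$
with endomorphisms acting on the right.
Then $G$ acts on the algebra $A$, and $\|A\| \leq 4\kappa$.
The radical $J$ of $A$ is $G$-stable, and $A/J$ is spanned by invariant idempotents $e_\nu$.
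Since $Q$ is a projective generator for $G_r$, the functor
$$\fm(Y) = \Hom_{G_r}(Q,Y)^{[-r]}$$
is an equivalence from $H^+$-modules to $A$-modules in the category of $H$-modules,
with inverse $Z \mapsto Q \otimes_{A^{[r]}} Z^{[r]}$.
It takes $L(\nu+p^r\mu)$ to $L(\mu)$, with $e_\nu$ acting as the identity and $J$ as zero.
This is the form which the twisted tensor product of \cite{MT} takes in general.

We write $\rad$ for the radical in this category, and $\rad_H$ for the radical of the underlying $H$-module.
For $b \leq 0$, we let $\rad_H^b Z = Z$.
A module is \emph{rigid} if its radical and socle series coincide.

\begin{prop}\label{radical}
Let $Z$ be an $A$-module in the category of $H$-modules, which is $8\kappa$-deep as an $H$-module.
Suppose that there is a decomposition of $H$-modules $Z = \bigoplus_a Z_a$ with $J^aZ = \bigoplus_{a' \geq a} Z_{a'}$. Then
$$\rad^j Z = \bigoplus_a \rad_H^{j-a} Z_a.$$
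Suppose further that $Z$ is rigid as an $A$-module, of Loewy length $n+1$,
and that $Z_0,\dots,Z_n$ are rigid $H$-modules of Loewy length $m+1$.
Then $Z$ is rigid, of Loewy length $n+m+1$.
\end{prop}

\proof
Let $Z'$ be a subobject of $Z$.
A surjection maps radical onto radical.
Applying Lemma \ref{translate}(b) to the surjection $J^a \otimes Z' \rightarrow J^aZ'$, we find
$$\rad_H(J^aZ') = J^a\rad_H Z' \qquad (a \geq 0).$$
The case $a=0$ shows that $\rad_H Z'$ is stable under $A$.
An object is semisimple exactly when it is killed by $J$ and is semisimple over $H$.
Hence $\rad Z' = JZ' + \rad_H Z'$.
The operations $J$ and $\rad_H$ commute with each other, and with sums of subobjects. Therefore
$$\rad^jZ = \sum_{a=0}^j \rad_H^{j-a}(J^aZ),$$
which is the stated formula.

The same argument applies to the dual module $Z^*$ over the opposite algebra.
If $Z$ is rigid over $A$, then $Z^*J^a = \bigoplus_{a' \leq n-a} Z_{a'}^*$. So
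$$\soc^jZ = \bigoplus_a \soc_H^{j-n+a}Z_a = \bigoplus_a \rad_H^{m+1-j+n-a}Z_a = \rad^{n+m+1-j}Z.$$
This vanishes for $j=0$, but not for $j=1$.
\endproof

\ssection{4. Loewy characters.}

We write $\rad_jY = \rad^jY/\rad^{j+1}Y$, and $\LL(Y)$ for the Loewy length of $Y$.

\begin{defn}
The \emph{Loewy character} of a module $Y$ is
$$\cL(Y) = \sum_{j,\lambda} \,[\rad_jY : L(\lambda)]\, v^je^\lambda.$$
For $G_rT$ it lies in $\ZZ[v][X]$. For $G(q)$ we take it in $\ZZ[v][X/(q-1)X]$.
We write $\cL^{[i]}$ for the result of replacing each $e^\lambda$ by $e^{p^i\lambda}$.
\end{defn}

Note that $e^\lambda$ records a simple module, and not a weight space.
When we speak of the Loewy character, Loewy length or rigidity of $Q_r(\lambda)$, we regard it as a $G_rT$-module.
Its radical and socle series are then the same as over $G_r$.

Let $\lambda \in X_f$ have at least one deep digit, and index its digits by $\ZZ/f$.
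Let $I \subset \ZZ/f$ be the set of positions of deep digits.
For $i \in I$, let $k_i \geq 1$ be least with $i+k_i \in I$.
The \emph{syllable} at $i$ is the weight
$$\sigma_i = \lambda_i + p\lambda_{i+1} + \dots + p^{k_i-1}\lambda_{i+k_i-1} \in X_{k_i}.$$
Let $P(\lambda)$ be the projective cover of the $G(q)$-module $L(\lambda)$.

\begin{thm}\label{product}
If $\lambda \in X_f$ has at least one deep digit, then in $\ZZ[v][X/(q-1)X]$,
$$\cL(P(\lambda)) = \prod_{i \in I} \cL(Q_{k_i}(\sigma_i))^{[i]}.$$
If each $Q_{k_i}(\sigma_i)$ is rigid, then so is $P(\lambda)$.
\end{thm}

We shall see that each composition factor of $P(\lambda)$ has a $10\kappa$-deep digit.
No coordinate of its weight is then $0$ or $q-1$, so the weight is determined by its class modulo $(q-1)X$.
The formula therefore determines every radical layer.
We first cut the circle of digits, and then the resulting line.

\begin{lem}\label{circle}
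Let $\lambda \in X_f$ be deep. Then $Q_f(\lambda)$ restricts to $P(\lambda)$.
Its radical and socle series over $G(q)$ are the same as over $G_f$,
and $\cL(P(\lambda))$ is the image of $\cL(Q_f(\lambda))$.
\end{lem}

\proof
Let $Y$ be a deep $G$-module with $\|Y\| \leq 2(q-1)\kappa$.
Its radical $Y'$ over $G_f$ is a $G$-submodule. We claim that $Y'$ is also its radical over $G(q)$.

As a $G$-module, $Y/Y'$ is a direct sum of modules $L(\mu) \otimes E^{[f]}$, where $\mu \in X_f$ is deep and $\|E\| \leq 2\kappa$.
Over $G_fT$, such a summand is $\bigoplus_\eps L(\mu+q\eps)^{\oplus \dim E_\eps}$.
Over $G(q)$ it is $L(\mu) \otimes E$, which by Lemma \ref{translate}(a) is the semisimple module
\begin{equation}\label{wrap}
\bigoplus_\eps L(\mu+\eps)^{\oplus \dim E_\eps}.
\end{equation}
So $Y'$ contains the radical over $G(q)$.
Repeating this with $Y'$ in place of $Y$, we see that $Y$ is $10\kappa$-deep as a $G(q)$-module.

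Now let $\phi: Y \rightarrow L(\mu)$ be a nonzero $G(q)$-homomorphism, with $\mu \in X_f$.
By (\ref{shapiro}), it factors through a $G$-homomorphism $\tilde\phi : Y \rightarrow L(\mu) \otimes \cO$. If
$$\Hom_G(\Delta(\nu)^{[f]}, Y^* \otimes L(\mu) \otimes \nabla(\nu)) \neq 0,$$
then $q\|\nu\| \leq 3(q-1)\kappa + \|\nu\|$, that is, $\|\nu\| \leq 3\kappa$.
By (\ref{sections}), the image of $\tilde\phi$ lies in $L(\mu) \otimes \cO_{3\kappa}$.
By our assumption on $p$, the module $\cO_{3\kappa}$ is the direct sum of its sections.
So $L(\mu) \otimes \cO_{3\kappa}$ is semisimple over $G_f$, by Lemma \ref{translate}(a).
Thus $\phi$ kills $Y'$, which proves the claim.

Apply the claim to the terms of the radical series of $Q_f(\lambda)$, and of its dual.
This identifies the radical and socle series.
In particular $Q_f(\lambda)$ has head $L(\lambda)$ over $G(q)$.
It is projective over $G(q)$, because the Steinberg module is, and so it is $P(\lambda)$.
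The last assertion follows from (\ref{wrap}), since $\mu+q\eps \equiv \mu+\eps$ modulo $(q-1)X$.
\endproof

\begin{lem}\label{line}
Let $\lambda \in X_r$ be arbitrary, and let $\mu \in X_t$ be deep. Then
$$\cL(Q_{r+t}(\lambda+p^r\mu)) = \cL(Q_r(\lambda)) \, \cL(Q_t(\mu))^{[r]}.$$
If $Q_r(\lambda)$ and $Q_t(\mu)$ are rigid, then so is $Q_{r+t}(\lambda+p^r\mu)$.
\end{lem}

\proof
Take $H=G_tT$. The functor $\fm$ sends $Q_{r+t}(\lambda+p^r\mu)$ to $Z = Ae_\lambda \otimes Q_t(\mu)$.
As $A$ is a semisimple $G$-module, we can choose $G$-stable complements $A_a$ to $J^{a+1}e_\lambda$ in $J^ae_\lambda$.
Proposition \ref{radical} applies with $Z_a = A_a \otimes Q_t(\mu)$. With Lemma \ref{translate}(b), it gives
$$\rad_jZ \cong \bigoplus_{a+b=j} A_a \otimes \rad_bQ_t(\mu).$$
The multiplicity of $\eps$ as a weight of $e_\nu A_a$ is $[\rad_aQ_r(\lambda) : L(\nu+p^r\eps)]$.
By Lemma \ref{translate}(a), each such weight, together with each summand $L(\mu')$ of $\rad_bQ_t(\mu)$,
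contributes one simple summand, of highest weight $(\nu+p^r\eps)+p^r\mu'$.
This is the formula.

If $Q_t(\mu)$ is rigid, then by Lemma \ref{translate}(b) and its dual, each nonzero $Z_a$ is rigid of the same Loewy length.
So the last assertion follows from Proposition \ref{radical}.
\endproof

{\noindent \emph{Proof of Theorem \ref{product}.}}

Twisting by a field automorphism, we may assume that $0 \in I$.
Lemma \ref{circle} replaces $P(\lambda)$ by $Q_f(\lambda)$.
Lemma \ref{line} then splits off the syllables one at a time, from the bottom. \qed

\bigskip

There is a similar theorem for induced modules, and so, dually, for Weyl modules.
Let $Z'_r(\lambda) = \ind_B^{G_rB}\lambda$. We take its radical and socle series over $G_rT$.

\begin{thm}\label{weyl}
Let $\lambda \in X_r$ be arbitrary, and let $\mu \in X^+$ be deep. Then
$$\rad_j\nabla(\lambda+p^r\mu) \cong \bigoplus_{a+b=j} \ \bigoplus_{\nu \in X_r,\ \tau \in X}
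\left( L(\nu) \otimes (\rad_b\nabla(\mu+\tau))^{[r]} \right)^{\oplus m(a,\nu,\tau)},$$
where $m(a,\nu,\tau) = [\rad_aZ'_r(\lambda) : L(\nu+p^r\tau)]$. We have
$$\LL(\nabla(\lambda+p^r\mu)) = \LL(Z'_r(\lambda)) + \LL(\nabla(\mu)) - 1.$$
If $Z'_r(\lambda)$ and $\nabla(\mu)$ are rigid, then so is $\nabla(\lambda+p^r\mu)$.
\end{thm}

\proof
Take $H=G$, and let $Z = \fm(\nabla(\lambda+p^r\mu))$.
Let $U = \Hom_{G_r}(Q,Z'_r(\lambda))^{[-r]}$, an $A$-module in the category of $B$-modules.
Since $\|Z'_r(\lambda)\| \leq 2(p^r-1)\kappa$, we have $\|U\| \leq 4\kappa$.
By transitivity of induction and the tensor identity,
$$Z \cong \ind_B^G(U \otimes \mu).$$
All weights of $U \otimes \mu$ and of $A \otimes U \otimes \mu$ lie in the alcove of $\mu$, and so are dominant.
By Kempf's theorem, induction is exact on subquotients of these modules.
Inducing the action map $J^a \otimes U \otimes \mu \rightarrow U \otimes \mu$,
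we obtain $J^aZ = \ind_B^G(J^aU \otimes \mu)$.
By left exactness, the annihilator of $J^a$ in $Z$ is likewise induced from its annihilator in $U \otimes \mu$.

It follows that $e_\nu(J^aZ/J^{a+1}Z)$ is filtered by the modules $\nabla(\mu+\tau)$, with multiplicities $m(a,\nu,\tau)$.
These modules are $8\kappa$-deep.
Their highest weights lie in one alcove, so there are no extensions between them.
Hence the filtration $J^aZ$ splits over $G$, and its sections are direct sums of modules $\nabla(\mu+\tau)$.
Each of these corresponds to $\nabla(\mu)$ under a translation equivalence (\cite{Ja}, II.7.9 and II.7.11).
All three assertions now follow from Proposition \ref{radical}.
\endproof

\ssection{5. Applications to finite groups of Lie type.}

The first two results hold under the hypothesis of Section 2, and so for all odd primes.

\begin{thm}\label{rational}
Let $M$ be a $G(p^f)$-module with $n$ distinct composition factors, and suppose that $f \geq 4sn$.
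Then some twist $M^{[i]}$ is the restriction of a rational $G$-module,
whose composition factors have highest weights in $X_f$.
\end{thm}

\proof
Consider the graph on the composition factors of $M$, in which two are joined when they have a nonsplit extension over $G(p^f)$.
Then $M$ is a direct sum of modules, one for each connected component.
Choose a spanning forest. It has fewer than $n$ edges.

Suppose that $\Ext^1_{G(p^f)}(L(\lambda),L(\mu)) \neq 0$.
As in the proof of Theorem \ref{constant}(ii), there is a dominant weight $\nu$ with $\|\nu\| \leq 4\kappa$
for which $H^0$ or $H^1$ is nonzero, where $E = \nabla(\nu)$ and $r=f$.
By Lemma \ref{local}(b), the digits of $\lambda$ and $\mu$ agree outside two intervals, of lengths $s$ and $s+1$.
Of the $f$ cyclic intervals of length $s$, at most $4s-1$ meet one of these two.

Since $f \geq 4sn$, some cyclic interval of length $s$ avoids the intervals belonging to all edges of the forest.
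Twist so that this interval is $[f-s,f-1]$, and apply Theorem \ref{constant}(ii) to each component.
\endproof

\begin{example}
The bound cannot be improved by more than a constant factor.
Let $G=SL_2$, $p \geq 5$ and $f \geq 3$, so that $s=1$.
There is a nonsplit extension of $L(2p-2)$ by $L(0)$ over $G$, and by Theorem \ref{constant} it remains nonsplit over $G(p^f)$.
Amalgamate its $f$ twists along their socles.
We obtain a module with $f+1$ composition factors, which is isomorphic to all its twists.
It contains a nonsplit extension of $L(1+(p-2)p^{f-1})$ by $L(0)$.
There is no such extension over $G$, as these weights are not linked.
\end{example}

\begin{cor}
Fix $G$, $p$ and $n$. As $q$ runs through the powers of $p$, and $\Sigma$ through the sets of $n$ simple $G(q)$-modules,
the categories $G(q)\ml[\Sigma]$ fall into finitely many equivalence classes.
\end{cor}

\proof
We may assume that $f \geq 4sn$, and that the graph of extensions on $\Sigma$ is connected.
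By the proof of Theorem \ref{rational}, after a twist the category is $G\ml[\Sigma]$,
and the weights in $\Sigma$ have the same digit in all but $(2s+1)n$ positions.

Suppose that they share the digits in positions $r-s,\dots,r$, and let $\delta$ be the last of these.
By Theorem \ref{constant}(iii), our category is a Serre subcategory of the $R$-modules in $G\ml[\delta+pX^+]$.
As $L(\delta)$ has no self-extensions over $G_1$, the functor $M \mapsto L(\delta) \otimes M^{[1]}$
is an equivalence from $G\ml$ to $G\ml[\delta+pX^+]$.
So we may delete the digit in position $r$, without changing the category.
Repeating this, we move $\Sigma$ into $X_k$, where $k$ depends only on $s$ and $n$.
\endproof

From now on, $p$ is large enough for the hypotheses of Section 3, and for Lusztig's character formula \cite{AJS}.
Let $N$ be the number of positive roots.
We use the theorem of Andersen and Kaneda (\cite{AK}; see also \cite{Ja}, Chapter II.D):
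for every $p$-regular $\lambda \in X_1$, the $G_1T$-modules $Z'_1(\lambda)$ and $Q_1(\lambda)$ are rigid,
of Loewy lengths $N+1$ and $2N+1$, and their Loewy characters are given by generic Kazhdan--Lusztig polynomials.

\begin{thm}\label{generic}
Let $\lambda \in X_f$, and suppose that all $f$ digits of $\lambda$ are deep.
\begin{enumerate}
\item[(i)] The $G(p^f)$-module $P(\lambda)$ is rigid of Loewy length $2Nf+1$, and
$$\cL(P(\lambda)) = \prod_{i=0}^{f-1} \cL(Q_1(\lambda_i))^{[i]}.$$
\item[(ii)] If $\lambda_{f-1}$ lies in the bottom alcove, the $G$-modules $\nabla(\lambda)$ and $\Delta(\lambda)$
are rigid of Loewy length $N(f-1)+1$.
\end{enumerate}
\end{thm}

\proof
Part (i) is Theorem \ref{product}, with syllables of one digit.
Part (ii) follows from Theorem \ref{weyl} with $r=1$ and induction on $f$,
starting from the simple module $\nabla(\lambda_{f-1})$.
\endproof

For fixed $f$, part (i) applies to almost all weights as $p$ grows.
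For fixed $p$ it applies to very few as $f$ grows, and we need the full strength of Theorem \ref{product}.

\begin{thm}\label{typical}
There are constants $C$ and $p_0$, depending only on the root system, with the following property.
For each prime $p \geq p_0$ there is a number $c_p$ with $|c_p-2N| \leq C/p$,
such that for all $f \geq 1$ and $t>0$, the proportion of weights $\lambda \in X_f$ with
$$|\LL(P(\lambda)) - 1 - c_pf| > t$$
is at most $Cf/(pt^2) + (C/p)^f$.
\end{thm}

\proof
All implied constants depend only on the root system. Put $\ell = 2N+1$.

Every $G_1T$-module has Loewy length at most $\ell$.
Indeed, each projective indecomposable module is a summand of the translate of a regular projective module,
and translation from a regular weight is exact and sends simple modules to simple modules or to zero.
The layers of the $G_1$-radical series of a $G_kT$-module are sums of modules $L(\nu) \otimes M^{[1]}$,
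where $M$ is a $G_{k-1}T$-module.
By induction, every $G_kT$-module has Loewy length at most $\ell^k$.

Choose $\lambda \in X_f$ uniformly at random, so that its digits are independent.
For each root $\alpha$, the residue of $\langle \lambda_i+\rho,\alpha^\vee \rangle$ modulo $p$ is uniformly distributed.
So the probability $\eps$ that a digit is not deep is $O(1/p)$.
Choose $p_0$ so that $\ell^2\eps \leq 1/4$.

For $i \in \ZZ/f$ and $1 \leq k \leq f$, define
$$y_{i,k} = \left\{ \begin{array}{ll}
\LL(Q_k(\sigma_i))-1 & \textrm{if } i \in I \textrm{ and } k_i=k, \\
0 & \textrm{otherwise,}
\end{array} \right.
\qquad Y_k = \sum_i y_{i,k}.$$
By Theorem \ref{product}, we have $\LL(P(\lambda))-1 = \sum_k Y_k$ unless $\lambda$ has no deep digit,
which happens with probability $\eps^f$.

We have $0 \leq y_{i,k} \leq \ell^k$, and $y_{i,k}$ is nonzero with probability at most $\eps^{k-1}$.
For $k<f$, it is a function of the digits in positions $i,\dots,i+k$,
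and its mean $m_k$ depends on neither $i$ nor $f$.
Here $m_1 = 2N(1-\eps)^2$ and $0 \leq m_k \leq \ell^k\eps^{k-1}$. So
$$c_p := \sum_{k \geq 1} m_k = 2N + O(\eps).$$

We claim that $\sum_kY_k - c_pf$ has $L^2$-norm $O(\sqrt{f\eps})$.
This is clear for $f=1$, where $Y_1=2N$ with probability $1-\eps$. Let $f \geq 2$.
For $k<f$, the variable $y_{i,k}$ is independent of $y_{j,k}$ for all but at most $2k+1$ values of $j$.
So $Y_k$ has variance at most $(2k+1)f\ell^{2k}\eps^{k-1}$.
For $k=1$ we improve this to $6f\ell^2\eps$, since $y_{i,1}=2N$ with probability at least $1-2\eps$.
The standard deviations of $Y_1,\dots,Y_{f-1}$ therefore have sum $O(\sqrt{f\eps})$.
The remaining terms satisfy
$$\|Y_f\|_2 \leq f\ell^f\eps^{(f-1)/2}, \qquad f\sum_{k \geq f}m_k \leq 2f\ell^f\eps^{f-1},$$
and both bounds are $O(\sqrt{\eps})$.
This proves the claim. The theorem now follows from Chebyshev's inequality.
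\endproof

\end{document}
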